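\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\bar\mu}
\newcommand{\pr}{\mathrm{pr}}

\title{A short proof of the maximal inequalities for\\
purely discontinuous $L_q$-valued martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $L_p$-norm of the maximum of an $L_q$-valued integral against a
compensated random measure is equivalent to a predictable norm of the
integrand, which takes six forms according to the order of $p$, $q$ and $2$
(Dirksen; Marinelli; Dirksen and Yaroslavtsev). We give one short proof of the
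upper and lower bounds in all six cases. We show that the statement for $p=q$
implies the statement for every $p$, and use this twice, starting from It\^o's
isometry. The proof uses no duality, decoupling or interpolation of operators,
and no Burkholder--Davis--Gundy, Rosenthal or Novikov inequality.
\end{abstract}

\section{Introduction}

\subsection*{Setting}

We work on a filtered probability space satisfying the usual conditions. Let
$\mu$ be an integer-valued random measure on $(0,\infty)\times Z$ with
compensator $\nu$, as in \cite[\S II.1]{JS}, and let $\m=\mu-\nu$. Thus $\mu$
is a sum of unit point masses, at most one at each time,
$a_t:=\nu(\{t\}\times Z)\le1$, and
\begin{equation}\label{comp}
\E\int f\,d\mu=\E\int f\,d\nu\qquad\text{for predictable }f\ge0 .
\end{equation}
Let $X$ be a measure space. We write $\|\cdot\|$ for the norm of
$L_q=L_q(X)$ and $\|\cdot\|_p$ for the norm of $L_p(\Omega)$. An
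\emph{integrand} is a strongly predictable $L_q$-valued function
$g(\omega,t,z)$. It is separably valued, so we may assume that $X$ is
$\sigma$-finite and that $g$ is jointly measurable in $(\omega,t,z)$ and
$x\in X$.

As in \cite{Mar}, integrals are taken coordinatewise. We call $g$
\emph{integrable} if the real integrals $g(x)\star\m$ exist for a.e.\ $x$ and
are the coordinates of a c\`adl\`ag $L_q$-valued local martingale $g\star\m$.
The integral is linear and commutes with stopping. Put
$\hat g_t=\int_Zg(t,z)\,\nu(\{t\}\times dz)$. The jump of $g\star\m$ at time
$t$ is $g(t,z)-\hat g_t$ if $(t,z)$ is a point of $\mu$, and $-\hat g_t$ if
$\mu$ has no point at time $t$. If $\E\int\|g\|\,d\nu<\infty$, then $g$ is
integrable and $g\star\m$ is the difference of the pathwise integrals against
$\mu$ and $\nu$. (A reader who defines the integral by completion may restrict
to this dense class throughout, since the proof never leaves it.)

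Fix $p$ and $q$. For $1\le r\le\infty$ put
\[
\|g\|_{D_r}=\bigl\|\,\|g\|_{L_r(\nu;L_q)}\bigr\|_p,\qquad
\|g\|_{S}=\Bigl\|\,\Bigl\|\Bigl(\int|g|^2\,d\nu\Bigr)^{1/2}\Bigr\|\,\Bigr\|_p .
\]
The spaces $D_p$, $D_q$, $S$ are the spaces $L_{p,p,q}$, $L_{p,q,q}$,
$\tilde L_{p,q}$ of \cite{Mar}. Define
\[
\I=\left\{\begin{array}{lll}
D_p+D_q+S, & p\le q\le2, &\text{(i)}\\
(D_p\cap D_q)+S, & q\le p\le2, &\text{(ii)}\\
D_p\cap(D_q+S), & q<2\le p, &\text{(iii)}\\
D_p+(D_q\cap S), & p<2\le q, &\text{(iv)}\\
(D_p+D_q)\cap S, & 2\le p\le q, &\text{(v)}\\
D_p\cap D_q\cap S, & 2\le q\le p. &\text{(vi)}
\end{array}\right.
\]
An intersection carries the maximum of the norms. A sum carries the infimum,
over all measurable decompositions, of the sum of the norms. Allowing only
predictable decompositions gives a larger norm, which we mark with the
superscript $\pr$. Norms may be infinite. Constants in $\lesssim$, in $\simeq$
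and in inclusions between spaces depend only on $p$ and $q$.

\begin{theorem}
Let $1\le p<\infty$ and $1<q<\infty$. For every integrable $g$,
\begin{equation}\label{upper}
\Bigl\|\sup_{t\ge0}\|(g\star\m)_t\|\Bigr\|_p\lesssim\|g\|_{\I}.
\end{equation}
If $\nu$ has no atoms in time, that is, $a\equiv0$, then also
\begin{equation}\label{lower}
\|g\|_{\I}\le\|g\|_{\I}^{\pr}\lesssim
\Bigl\|\sup_{t\ge0}\|(g\star\m)_t\|\Bigr\|_p .
\end{equation}
\end{theorem}

For $p>1$ this is the main theorem of \cite{Mar}. The condition $a\equiv0$ is
explicit in \cite{DY}. It is tacit in \cite{Mar}, where $\int|g|^2\,d\mu$ is
identified with the sum of the squared jumps of $g\star\m$. Some condition is
needed for \eqref{lower}, because $\m=0$ when $\mu$ is deterministic.
Section~\ref{atoms} proves \eqref{lower} for every $\mu$ for which it is true.

\subsection*{Previous proofs}

The scalar inequalities go back to Novikov \cite{Nov}; see the survey
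\cite{MR}. I know of three proofs in $L_q$, all giving the two-sided statement
for $1<p,q<\infty$.

Dirksen \cite{Dir} discovered the theorem and proved it for Poisson measures.
He proves $L_q$-valued Rosenthal inequalities case by case, using type, cotype
and the inequalities of Khintchine, Kahane and Hoffmann-J{\o}rgensen. He
reverses them by duality and transfers them to integrals by UMD decoupling.

Marinelli \cite{Mar} proves the upper bounds for general random measures in
eleven propositions. They use Novikov's inequalities, an $L_q$-valued
Burkholder--Davis--Gundy inequality obtained by interpolation and duality,
results of Lenglart and of Lenglart, L\'epingle and Pratelli, and two inductions
on the exponents. For the lower bounds he appeals to the duality of the
spaces~$\I$.

Dirksen and Yaroslavtsev \cite{DY} prove both bounds when $a\equiv0$. Their
upper bounds use Dirksen's Rosenthal inequalities, decoupled tangent sequences
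and a time change. Their lower bounds require identifying the duals of the
predictable versions of $S$ and $D_q$.

Yaroslavtsev \cite{Yar} later reduced moment estimates in UMD spaces to the
Poisson case. That reduction does not by itself give an explicit norm.

\subsection*{What is new}

The contribution is the proof. The six cases enter only in Lemma~\ref{six},
which is H\"older's and Minkowski's inequality. That lemma turns $\|g\|_\I$ into
the single expression \eqref{formula}. One stopping argument, which is the same
for the upper and the lower bound, then changes the exponent $p$. The theorem
follows along the chain
\[
\underset{\text{It\^o's isometry}}{L_2(\Omega;\mathbb R)}
\ \xrightarrow{\text{change }p}\ L_q(\Omega;\mathbb R)
\ \xrightarrow{\text{Fubini}}\ L_q(\Omega;L_q)
\ \xrightarrow{\text{change }p}\ L_p(\Omega;L_q).
\]
The endpoint $p=1$ and the equivalence of $\|\cdot\|_\I$ and
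$\|\cdot\|_\I^\pr$ come out of the same argument.

Besides the properties of the integral listed above, the only martingale results
we assume in proving the theorem are Doob's maximal inequality for real
martingales and It\^o's isometry \cite[Theorem II.1.33]{JS}. For real integrable
$f$ they give
\begin{equation}\label{ito}
\E\sup_t|(f\star\m)_t|^2\le4\,\E\int f^2\,d\nu,
\qquad
\E\int f^2\,d\nu\le\E\sup_t|(f\star\m)_t|^2\quad\text{if }a\equiv0 .
\end{equation}

The devices in Section~\ref{mart} are classical, and we prove what we need.
They are Davis's decomposition \cite{Dav}, Garsia's estimate for compensators
\cite{Gar}, a tail estimate of Lenglart's type \cite{Len}, and the
good-$\lambda$ method of Burkholder and Gundy \cite{BG,Bur}. Combining the first
and the last to change an exponent is a familiar idea; see \cite{CV}, for
example. Marinelli uses a version of it for one upper bound in case (iii).
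Integrating a scalar inequality over $X$ is also the starting point of his paper.

\section{The spaces}

Let $\K=D_q+S$ if $q\le2$, and $\K=D_q\cap S$ if $q\ge2$. This is what remains
of $\I$ when $D_p$ is deleted.

\begin{lemma}\label{six}
We have
\[
D_1\cap D_p\subset\I\subset D_p+D_\infty
\qquad\text{and}\qquad
\I\cap D_\infty=\K\cap D_\infty .
\]
The first inclusion and the equality also hold for the predictable norms.
\end{lemma}

\begin{proof}
For $r\le s\le u$ we have $D_r\cap D_u\subset D_s\subset D_r+D_u$. The first
inclusion is H\"older's inequality. For the second, split $g$ according to
whether $\|g\|$ exceeds $\|g\|_{L_s(\nu;L_q)}$. By Minkowski's inequality,
$S\subset D_2$ if $q\le2$, and $D_2\subset S$ if $q\ge2$.

Hence $D_1\cap D_p$ lies in $D_p$, lies in $D_q$ if $q\le p$, and lies in $S$ if
$p,q\ge2$. So it lies in $\I$. Likewise $D_p+D_\infty$ contains $D_p$, contains
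$D_q$ if $p\le q$, and contains $S$ if $p,q\le2$. So it contains $\I$.

Write $Y^\circ=Y\cap D_\infty$. This operation commutes with intersections. It
also commutes with sums: in $g=g_1+g_2$ we may replace $g_i$ by
$g|g_i|/(|g_1|+|g_2|)$, with $0/0=0$, which is dominated by both $|g_i|$ and
$|g|$. This replacement preserves predictability. Since $D_r^\circ$ increases
with $r$, we have
\[
\begin{array}{llll}
D_p^\circ+D_q^\circ=D_q^\circ&\text{in (i), (v);}\qquad&
D_q^\circ+S^\circ\subset D_2^\circ\subset D_p^\circ&\text{in (iii);}\\[3pt]
D_p^\circ\cap D_q^\circ=D_q^\circ&\text{in (ii), (vi);}&
D_p^\circ\subset D_2^\circ\subset D_q^\circ\cap S^\circ&\text{in (iv).}
\end{array}
\]
In each case $D_p^\circ$ can be deleted from $\I^\circ$, leaving $\K^\circ$.
\end{proof}

Next we express the norm of $\K$ through an increasing process. The function
$\phi(s)=(1+s^2)^{q/2}-1$ is convex, with $\phi(s)\simeq s^2$ on $[0,1]$ and
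$\phi(s)\simeq s^q$ on $[\frac12,\infty)$. For each $\omega$, let
$|f|_\phi=\inf\{\lambda>0:\int\phi(|f|/\lambda)\,d\nu\le1\}$ be the
corresponding Orlicz norm. For $0\le t\le\infty$ put
\[
v_t(x)=|g(x)\one_{(0,t]}|_\phi,\qquad V_t(g)=\|v_t\| .
\]
These processes are increasing. They are predictable, because
$v_t(x)\le\lambda$ if and only if
$\int_{(0,t]\times Z}\phi(|g(x)|/\lambda)\,d\nu\le1$.

\begin{lemma}\label{orlicz}
For every integrand $g$, we have
$\|g\|_\K\simeq\|g\|_\K^\pr\simeq\|V_\infty(g)\|_p$.
\end{lemma}

\begin{proof}
If $q\ge2$, then $|f|_\phi\simeq\|f\|_{L_2(\nu)}+\|f\|_{L_q(\nu)}$, and the
claim follows from Fubini's theorem. If $q<2$, then
$|f|_\phi\lesssim\min(\|f\|_{L_2(\nu)},\|f\|_{L_q(\nu)})$, so
$\|V_\infty(g)\|_p\lesssim\|g\|_\K$.

For the converse, split $g$ into the predictable parts
$g_1=g\one_{\{|g|\le v\}}$ and $g_2=g\one_{\{|g|>v\}}$. Fix $(\omega,x)$ with
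$v_\infty<\infty$. For all $\lambda>0$ we have
$\int_{\{v\le\lambda\}}\phi(|g|/\lambda)\,d\nu\le1$. In particular $g=0$
$\nu$-a.e.\ on $\{v=0\}$. Taking $\lambda=v_\infty$ and $\lambda=2^k$,
$k\in\mathbb Z$, gives
\[
\int g_1^2\,d\nu\lesssim v_\infty^2,\qquad
\int_{\{2^{k-1}<v\le2^k\}}|g_2|^q\,d\nu\lesssim2^{kq}.
\]
Summing over the $k$ with $2^{k-1}<v_\infty$ gives
$\int|g_2|^q\,d\nu\lesssim v_\infty^q$. Taking norms in $x$ and then in
$\omega$, we get $\|g_1\|_S+\|g_2\|_{D_q}\lesssim\|V_\infty(g)\|_p$.
\end{proof}

\section{Large jumps and small jumps}\label{mart}

Given an integrand $g$, let $J_t$ be the supremum of $\|g(s,z)\|$ over the
points $(s,z)$ of $\mu$ with $s\le t$, where $\sup\emptyset=0$. The process $J$
is adapted and increasing, so $J_-$ is predictable. Truncate $g$ at this level:
\[
g'=g\,\min(1,J_-/\|g\|),\qquad g''=g-g',
\]
with $g'=0$ where $g=0$. Then $\|g'\|\le J_-$ and $\|g''\|=(\|g\|-J_-)^+$.

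\begin{lemma}\label{davis}
\textup{(a)} $\int\|g''\|\,d\mu\le J_\infty$ and
$\|g''\|_{D_1\cap D_p}\le p\|J_\infty\|_p$.

\textup{(b)} $\|J_\infty\|_p\lesssim\|g\|_{D_p+D_\infty}$.
\end{lemma}

\begin{proof}
(a) If $J_\infty<\infty$, then $\|g''(t,z)\|=J_t-J_{t-}$ at each point $(t,z)$
of $\mu$. This gives the first claim. It follows that
$\int\|g''\|^p\,d\mu\le J_\infty^p$, so $\|g''\|_{D_p}\le\|J_\infty\|_p$ by
\eqref{comp}. Now assume $\|J_\infty\|_p<\infty$, and let
$C_t=\int_{(0,t]\times Z}\|g''\|\,d\nu$, a finite predictable process. For
$N>0$, convexity and \eqref{comp} give
\[
\E(C_\infty\wedge N)^p
\le p\,\E\int(C\wedge N)^{p-1}\|g''\|\,d\nu
= p\,\E\int(C\wedge N)^{p-1}\|g''\|\,d\mu
\le p\,\E\bigl[(C_\infty\wedge N)^{p-1}J_\infty\bigr].
\]
By H\"older's inequality, $\|C_\infty\wedge N\|_p\le p\|J_\infty\|_p$. Let
$N\to\infty$.

(b) Let $g=g_1+g_2$ and $R=\|g_2\|_{L_\infty(\nu;L_q)}$. Fix $\lambda>0$, and
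now let $C_t=\int_{(0,t]\times Z}\one_{\{\|g\|>2\lambda\}}\,d\nu$. By
\eqref{comp},
\[
\P(J_\infty>2\lambda)
\le\P(C_\infty>1)+\E\int\one_{\{\|g\|>2\lambda,\;C\le1\}}\,d\mu
\le2\,\E(C_\infty\wedge1).
\]
Moreover
$C_\infty\wedge1\le\one_{\{R>\lambda\}}+\int\one_{\{\|g_1\|>\lambda\}}\,d\nu$.
Integrating against $p\lambda^{p-1}d\lambda$ gives
$2^{-p}\,\E J_\infty^p\le2\|g_2\|_{D_\infty}^p+2\|g_1\|_{D_p}^p$.
\end{proof}

For integrable $g$ put $U_t(g)=\sup_{s\le t}\|(g\star\m)_s\|$. The next lemma
treats $U$ and $V$ alike.

\begin{lemma}\label{good}
Let $(A,B)$ be $(U,V)$ or $(V,U)$. Suppose that
$\E A_\infty(h)^q\le\kappa\,\E B_\infty(h)^q$ for all integrable $h$. Let $g$ be
integrable with $\|g\|\le w$, where $w$ is adapted, increasing and
left-continuous, and $w_0=0$. Then, with a constant depending also on $\kappa$,
\[
\|A_\infty(g)\|_p\lesssim\|B_\infty(g)\|_p+\|w_\infty\|_p .
\]
\end{lemma}

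\begin{proof}
Both $U$ and $V$ satisfy the triangle inequality in the integrand, and both are
stopped at a stopping time $\tau$ when the integrand is multiplied by
$\one_{(0,\tau]}$. The jumps of $U(g)$ and $V(g)$ at time $t$ are at most
$cw_t$, with $c=c(q)$. For $U$ this holds because $\|\hat g_t\|\le w_t$. For $V$
it holds because $|f|_\phi\lesssim\|f\|_{L_q(\nu)}$ when $f$ is supported in
$\{t\}\times Z$, a set of measure at most~$1$.

Write $A=A(g)$, $B=B(g)$ and $b=B_-+cw$. Then $b$ is adapted, increasing and
left-continuous, with $b_0=0$, $B\le b$ and $A\le A_-+b$. For $\lambda>0$ and
$0<\delta\le\frac12$ put
\[
\sigma=\inf\{t:A_t>\lambda\},\qquad\tau=\inf\{t:b_t>\delta\lambda\},\qquad
h=g\one_{(0,\tau]}-g\one_{(0,\sigma\wedge\tau]}.
\]
By left-continuity, $B_\infty(h)\le2B_\tau\le2b_\tau\le2\delta\lambda$. On
$\{A_\infty\le\lambda\}$ we have $\sigma=\infty$, so $B_\infty(h)=0$. On
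$\{A_\infty>2\lambda,\ b_\infty\le\delta\lambda\}$ we have $\tau=\infty$ and
$A_\sigma\le\lambda+\delta\lambda$, so
$A_\infty(h)\ge A_\infty-A_\sigma>\lambda/2$. Chebyshev's inequality and the
hypothesis, applied to $h$, give
\[
\P(A_\infty>2\lambda)
\le\kappa(4\delta)^q\,\P(A_\infty>\lambda)+\P(b_\infty>\delta\lambda).
\]
Integrating against $p\lambda^{p-1}d\lambda$ over $(0,N)$, we get
\[
2^{-p}\,\E(A_\infty\wedge N)^p
\le\kappa(4\delta)^q\,\E(A_\infty\wedge N)^p+\delta^{-p}\,\E b_\infty^p .
\]
Choose $\delta$ with $\kappa(4\delta)^q\le2^{-p-1}$, absorb the first term on
the right, and let $N\to\infty$.
\end{proof}

\section{Proof of the theorem}

\paragraph{Step 1: one formula for the six norms.}
For every integrand $g$,
\begin{equation}\label{formula}
\|g\|_\I\simeq\|g\|_\I^\pr\simeq\|J_\infty\|_p+\|V_\infty(g')\|_p .
\end{equation}
Indeed, $\|J_\infty\|_p\lesssim\|g\|_\I$ by Lemmas \ref{davis}(b) and~\ref{six}.
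Since $|g'|\le|g|$ and $\|g'\|_{D_\infty}\le\|J_\infty\|_p$, Lemmas \ref{orlicz}
and~\ref{six} give
\[
\|V_\infty(g')\|_p\lesssim\|g'\|_\K\lesssim\|g'\|_{\I\cap D_\infty}
\lesssim\|g\|_\I .
\]
Conversely, by Lemmas \ref{six}, \ref{orlicz} and \ref{davis}(a),
\[
\|g\|_\I\le\|g\|_\I^\pr
\lesssim\|g''\|_{D_1\cap D_p}+\|g'\|_{D_\infty}+\|g'\|_\K^\pr
\lesssim\|J_\infty\|_p+\|V_\infty(g')\|_p .
\]

\paragraph{Step 2: changing the exponent.}
Fix $X$ and $q$. Consider the following two statements, each required for all
integrable $h$:
\begin{align}
\E U_\infty(h)^q&\lesssim\E V_\infty(h)^q,\label{Hup}\\
\E V_\infty(h)^q&\lesssim\E U_\infty(h)^q.\label{Hlow}
\end{align}
\emph{We claim that \eqref{Hup} implies \eqref{upper} for every $p$, and that,
when $a\equiv0$, \eqref{Hlow} implies \eqref{lower} for every $p$.}

Let $g$ be integrable. When $a\equiv0$, the values of $g$ at the points of $\mu$
are jumps of $g\star\m$, so
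\begin{equation}\label{JU}
\|J_\infty\|_p\le2\|U_\infty(g)\|_p .
\end{equation}
By \eqref{formula} and \eqref{JU}, in both implications there is nothing to
prove unless $\|J_\infty\|_p<\infty$. In that case Lemma~\ref{davis}(a) shows
that $g''$, and hence $g'$, is integrable, and that
\[
\|U_\infty(g'')\|_p\le\Bigl\|\int\|g''\|\,d\mu+\int\|g''\|\,d\nu\Bigr\|_p
\le(1+p)\|J_\infty\|_p .
\]
Therefore
\begin{equation}\label{Uformula}
\|J_\infty\|_p+\|U_\infty(g)\|_p\simeq\|J_\infty\|_p+\|U_\infty(g')\|_p .
\end{equation}
Now apply Lemma~\ref{good} to $g'$ with $w=J_-$. Under \eqref{Hup}, it bounds
the right side of \eqref{Uformula} by a multiple of the right side of
\eqref{formula}, which proves \eqref{upper}. Under \eqref{Hlow}, it gives the
reverse bound, which together with \eqref{JU} proves \eqref{lower}.

\paragraph{Step 3: real integrands.}
When $X$ is a single point and $q=2$, we have $\phi(s)=s^2$, so \eqref{Hup} and
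\eqref{Hlow} are the two inequalities in \eqref{ito}. By Step~2 the theorem
holds in this case for every $p$. Here $S=D_2$, so $\I=D_p+D_2$ for $p\le2$, and
$\I=D_p\cap D_2$ for $p\ge2$.

Now let $q\in(1,\infty)$ be arbitrary, and use this result with $p=q$. The space
just described is then the space $\K$ for a one-point $X$ and the exponents
$(q,q)$. So by Lemma~\ref{orlicz}, every real integrable $f$ satisfies
\begin{equation}\label{scalar}
\E\sup_t|(f\star\m)_t|^q\lesssim\E|f|_\phi^q,
\qquad\text{with $\simeq$ if }a\equiv0 .
\end{equation}

\paragraph{Step 4: integration over $X$.}
Let $X$ be arbitrary, let $h$ be integrable, and put $M=h\star\m$. Then
\[
\E U_\infty(h)^q\le\int_X\E\sup_t|M_t(x)|^q\,dx\lesssim\E U_\infty(h)^q,
\]
where all suprema may be taken over rational $t$. The first inequality is
Fubini's theorem. For the second we may assume $\E U_\infty(h)^q<\infty$. Then
$M$ is a martingale, hence so is $M(x)$ for a.e.\ $x$. Doob's inequality now
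bounds the integral by a constant times $\sup_t\E\|M_t\|^q$.

Also $\int_X\E|h(x)|_\phi^q\,dx=\E V_\infty(h)^q$. So taking $f=h(x)$ in
\eqref{scalar} and integrating over $X$ gives \eqref{Hup}, and also \eqref{Hlow}
when $a\equiv0$. A second application of Step~2 proves the theorem.\qed

\section{Complement: atoms in time}\label{atoms}

This section is not needed for the theorem. It determines how far the condition
$a\equiv0$ can be relaxed.

\begin{proposition}
Fix $\mu$, and suppose $L_q\ne\{0\}$. The lower bound \eqref{lower} holds for all
integrable $g$, with some finite constant, if and only if
$\sup_ta_t\le1-\varepsilon$ a.s.\ for some $\varepsilon>0$. In that case the
constant depends only on $p$, $q$ and $\varepsilon$.
\end{proposition}

\begin{proof}
We use two standard facts from \cite[\S\S I.2, II.1]{JS}. First, for a
predictable time $T$, the conditional probability given $\mathcal F_{T-}$ that
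$\mu$ has a point at time $T$ is $a_T$ on $\{T<\infty\}$. Second, by the section
theorem, a predictable set $\Gamma$ contains the graphs of predictable times $T$
with $\P(T<\infty)$ arbitrarily close to $\P(\exists t:(\omega,t)\in\Gamma)$.

Suppose $a\le1-\varepsilon$. The condition $a\equiv0$ was used only in
\eqref{ito} and \eqref{JU}. In It\^o's isometry an atom at time $t$ contributes
$\int f^2\,\nu(\{t\}\times dz)-\hat f_t^{\,2}$. By the Cauchy--Schwarz inequality
this is at least $\varepsilon\int f^2\,\nu(\{t\}\times dz)$. So the second
inequality in \eqref{ito} holds with the constant $1/\varepsilon$.

As for \eqref{JU}, we have $J_\infty\le2U_\infty(g)+\sup_t\|\hat g_t\|$. Let $T$
be a predictable time with graph in $\{\|\hat g\|>\lambda\}$. With probability
at least $\varepsilon\P(T<\infty)$, the time $T$ is finite and $\mu$ has no point
at $T$, so that $g\star\m$ jumps by $-\hat g_T$. The section theorem gives
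\[
\varepsilon\,\P\bigl(\sup_t\|\hat g_t\|>\lambda\bigr)
\le\P\bigl(2U_\infty(g)>\lambda\bigr).
\]
Hence \eqref{JU} holds with the constant $2+2\varepsilon^{-1/p}$, and the proof
of \eqref{lower} goes through.

Conversely, suppose that no such $\varepsilon$ exists. For each
$\varepsilon\in(0,1)$ choose a predictable time $T$ with
$\pi:=\P(T<\infty)>0$ and $a_T>1-\varepsilon$ on $\{T<\infty\}$. Let
$g=\xi\one_{\{t=T\}}$, where $\xi\in L_q$ and $\|\xi\|=1$. Then
\[
\E U_\infty(g)^p
=\E\bigl[a_T(1-a_T)^p+(1-a_T)a_T^p;\ T<\infty\bigr]\le2\varepsilon\pi,
\]
whereas $\|g\|_\I^p\gtrsim\E J_\infty^p\ge(1-\varepsilon)\pi$ by
\eqref{formula}. Letting $\varepsilon\to0$ shows that \eqref{lower} fails for
every constant.
\end{proof}

\end{document}
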